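\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cR}{{\mathcal R}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\pr}{\operatorname{pr}}

\title{Median structure for orientations of\\ hypergraphs and simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Propp proved that the orientations of a connected graph with a prescribed
circulation form a distributive lattice whose covering relations are local
moves. We extend this theorem to uniform hypergraphs and simplicial complexes
of every dimension, with arbitrary incidence signs, under a connectivity
hypothesis that all connected triangulated manifolds satisfy. The circulation
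becomes non-abelian. The orientations with a given circulation form a median
graph, so every interval is a distributive lattice. From dimension two on,
every finite median graph occurs, so the conclusion cannot be strengthened.
We also determine the largest possible diameter in each dimension. As an
application, for each fixed $d$, a shortest recoloring sequence between two
$(d+2)$-colorings of a triangulated $d$-manifold can be found, or shown not to
exist, in polynomial time. This answers a question of Ito et al.
\end{abstract}

\section{Statement of results.}

Pretzel~\cite{Pre} showed that two orientations of a connected graph have the
same circulation around every cycle exactly when they are linked by certain
local moves, called pushes. Propp~\cite[Theorem 1]{Pro} strengthened this: once
a root is held still, the pushes are the covering relations of a distributive
lattice. This paper carries Propp's theorem from graphs to hypergraphs and
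simplicial complexes of any dimension.

The main result is Theorem~\ref{thm1}, proved in Section 2. It contains Propp's
theorem as the unsigned one-dimensional case, and it says exactly which
structures arise in higher dimensions.

Theorem~\ref{thm2}, proved in Section 3, treats pushes at single vertices and
gives the sharp higher-dimensional form of Propp's bound $N(N-1)/2$ on the
number of pushes.

Theorem~\ref{thm3}, proved in Section 4, applies the theory to colorings.
Section 5 discusses earlier work and the ideas borrowed from it.

We begin with definitions. Fix $d\ge1$. A {\bf complex} is a finite non-empty
family of $(d+1)$-element sets, called {\bf cells}. Repeated cells are allowed.
The elements of cells are {\bf vertices}, and their $d$-element subsets are
{\bf ridges}. A {\bf step} is a triple $e=(\sigma,\rho,\tau)$, where $\sigma$
and $\tau$ are different members of the family that contain the ridge $\rho$.
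Whenever a step $e$ is under discussion we use these letters, and we write
\[
\sigma=\rho\cup\{a\},\qquad \tau=\rho\cup\{b\},\qquad -e=(\tau,\rho,\sigma).
\]
A {\bf path} is a sequence of steps, each starting where the previous one ends.

All complexes are assumed to be {\bf normal}. This means that any two cells are
joined by a path, and any two cells containing a vertex $v$ are joined by a
path whose ridges all contain $v$. Connected loopless graphs, connected
triangulated manifolds and pure shellable complexes are normal.

A {\bf signing} is an arbitrary choice of signs $s(\sigma,\rho,v)=\pm1$, one
for each vertex, ridge and cell with $v\in\rho\subset\sigma$. An
{\bf orientation} is a map $R$ from the cells to $\{\pm1\}$. A step
{\bf agrees at} $v\in\rho$ if
\[
R(\sigma)\,s(\sigma,\rho,v)=R(\tau)\,s(\tau,\rho,v).
\]
A vertex $v$ is {\bf pushable} if every step whose ridge contains $v$ agrees at
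$v$. To {\bf push} it is to negate $R$ on all cells containing $v$. Two kinds
of signing are of special interest.
\begin{itemize}
\item In a {\bf hypergraph signing}, $s$ does not depend on $\rho$. Say that
$\sigma$ points toward $v$ if $R(\sigma)s(\sigma,\rho,v)=1$, and away from $v$
otherwise. The pushable vertices are then the sinks and the sources.
\item In the {\bf simplicial signing}, the vertices are linearly ordered and
$s(\sigma,\rho,v)$ is the coefficient of $\rho$ in the boundary of $\sigma$. A
step then agrees, at all its vertices at once, when its two oriented simplices
induce the same orientation on $\rho$.
\end{itemize}
For $d=1$ the simplicial signing gives ordinary orientations of graphs, and
general signings give orientations of signed graphs~\cite{Zas}.

Let $W_\sigma$ be the group generated by the vertices of $\sigma$, subject only
to the relations $v^2=1$. We identify its elements with {\bf reduced words},
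those with no two equal adjacent letters, and write $|x|$ for the length of
$x$. An orientation $R$ and a step $e$ determine an isomorphism
$\theta_{R,e}:W_\sigma\to W_\tau$ by
\[
\theta_{R,e}(a)=b,\qquad
\theta_{R,e}(v)=\begin{cases}
v&\text{if $e$ agrees at $v$,}\\ bvb&\text{otherwise}
\end{cases}\quad(v\in\rho).
\]
Its inverse is $\theta_{R,-e}$. For a path $P$, let $\theta_{R,P}$ be the
composite of these maps along $P$. Fix a {\bf root} cell $\sigma^*$. The
{\bf circulation} of $R$ assigns to each closed path $C$ based at $\sigma^*$
the automorphism $\theta_{R,C}$ of $W_{\sigma^*}$.

In a graph with directed cycles one must push whole strong components, and we
need the analogous moves. Fix $R$. A {\bf node} is a pair $(\sigma,w)$ with
$1\ne w\in W_\sigma$. From $(\sigma,w)$ draw
\begin{itemize}
\item a {\bf prefix arrow} to $(\sigma,w')$, for each non-empty prefix $w'$ of
$w$;
\item a {\bf step arrow} to $(\tau,w^e)$, for each step $e=(\sigma,\rho,\tau)$
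such that the last letter of $w$ lies in $\rho$. Here $w^e$ is
$\theta_{R,e}(w)$ with its last letter removed if that letter is $b$.
\end{itemize}
The strong components of this digraph are the {\bf accessibility classes} of
$R$. A set of nodes is {\bf coherent} if, whenever it contains $(\sigma,w)$ and
$(\sigma,w')$, one of $w,w'$ is a prefix of the other. It is {\bf admissible}
if it is finite and coherent, no arrow leaves it, and it has no node at
$\sigma^*$. To {\bf push} an admissible class is to negate $R$ on each cell at
which the class has an odd number of nodes. For instance, pushing a vertex
$v\notin\sigma^*$ is pushing the class $\{(\sigma,v):v\in\sigma\}$.

A connected graph is {\bf median} if, for any three vertices, exactly one
vertex lies on a shortest path between each two of them.

\begin{theorem}\label{thm1}
Let $\cR$ be the set, assumed non-empty, of orientations of a signed normal
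complex that take the value $1$ on $\sigma^*$ and have a given circulation.
Then the pushes of admissible classes are the edges of a median graph on $\cR$.
For each $R\in\cR$, this graph is the Hasse diagram of a meet-semilattice with
least element $R$ whose intervals are distributive lattices.

Conversely, for each $d\ge2$, every finite median graph arises in this way from
a simplicial signing.
\end{theorem}

For graphs, the sets $\cR$ and the pushes are exactly Propp's, and his lattice
is recovered in Example~\ref{Egraph}. In dimension two a lattice is already too
much to ask for. Orient the boundary of an octahedron so that every step
agrees. Each of the three vertices outside the root can be pushed, but pushing
one blocks the others, and $\cR$ is a star with three leaves.

Put $t_k=0$ for $k\le0$ and $t_k=1+t_{k-1}+\dots+t_{k-d}$ for $k\ge1$.

\begin{theorem}\label{thm2}
Suppose the complex has $f$ cells, and $n$ vertices outside $\sigma^*$.
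\begin{enumerate}
\item[(a)] The orientations reachable from a given $R\in\cR$ by pushing
vertices outside $\sigma^*$ induce a convex, hence median, subgraph of $\cR$.
All its edges are vertex pushes.
\item[(b)] The diameter of $\cR$ is at most $t_1+\dots+t_n$. For all $d$ and
$n$ this is attained by a hypergraph signing.
\item[(c)] For the simplicial signing the diameter is at most $n^2$ and at most
$f(f-1)/2$. The second bound is attained for all $d$ and $f$.
\end{enumerate}
\end{theorem}

For $d=1$ the bound in (b) is Propp's, with $N=n+1$. For $d\ge2$ it is
exponential in $n$.

A {\bf coloring} gives each vertex one of the colors $1,\dots,d+2$ so that the
vertices of each cell have distinct colors. A {\bf recoloring sequence} is a
sequence of colorings in which consecutive terms differ at one vertex.

\begin{theorem}\label{thm3}
For each fixed $d$ there is a polynomial-time algorithm that, given two
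colorings of a normal complex, finds a shortest recoloring sequence between
them or reports that none exists.
\end{theorem}

Ito et al.~\cite[Section 1]{Ito} left open whether the existence of such a
sequence can be decided in polynomial time for $(d+1)$-colorable triangulations
of the $d$-sphere. For $d=2$, Theorem~\ref{thm3} covers the 4-colorings of all
planar triangulations, whereas for general planar graphs the problem is
PSPACE-complete~\cite{BoCe}.

\section{Orientations of complexes.}

This section proves the following statement.

\medskip\noindent
{\bf Theorem~\ref{thm1}} (in brief). {\em The pushes make $\cR$ a median graph,
which from any base point is a semilattice with distributive intervals. For
$d\ge2$ every finite median graph occurs.}
\medskip

We first encode orientations by height functions whose values are words, and
then encode height functions by admissible sets.

\begin{proposition}\label{Pword}
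Let $e$ be a step and $x\in W_\sigma$. The letters from $\rho$ form the same
sequence in $x$ and in $\theta_{R,e}(x)$. The map $w\mapsto w^e$ takes the
prefix of $x$ ending at the $k$th such letter to the prefix of
$\theta_{R,e}(x)$ ending at the $k$th such letter.
\end{proposition}

\begin{proof}
Write $x=a^{i_0}u_1a^{i_1}\cdots u_ra^{i_r}$ with $u_k\in\rho$ and
$i_k\in\{0,1\}$. Let $\epsilon_k$ be $0$ if $e$ agrees at $u_k$ and $1$
otherwise, and put $\epsilon_0=\epsilon_{r+1}=0$. Then
\begin{equation}\label{eq:word}
\theta_{R,e}(x)=b^{j_0}u_1b^{j_1}\cdots u_rb^{j_r},\qquad
j_k=(\epsilon_k+i_k+\epsilon_{k+1})\bmod 2 .
\end{equation}
If $u_k=u_{k+1}$, then $i_k=1$ and $\epsilon_k=\epsilon_{k+1}$, so $j_k=1$.
Thus the word in \eqref{eq:word} is reduced. The second claim follows by
applying \eqref{eq:word} to a prefix of $x$.
\end{proof}

\begin{definition}
A {\bf height function over} $R$ assigns to each cell $\sigma$ an element
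$H(\sigma)\in W_\sigma$ so that, for every step $e$,
\[
H(\tau)\in\theta_{R,e}(H(\sigma))\,\gen b,\qquad\text{where }\gen b=\{1,b\}.
\]
It is {\bf rooted} if $H(\sigma^*)=1$. It determines the orientation
$R^H(\sigma)=(-1)^{|H(\sigma)|}R(\sigma)$. Write $H\preceq H'$ if $H(\sigma)$
is a prefix of $H'(\sigma)$ for every $\sigma$.
\end{definition}

The conditions for $e$ and $-e$ are equivalent. By Proposition~\ref{Pword} and
normality, a vertex $v$ occurs the same number of times in all the words
$H(\sigma)$ with $v\in\sigma$. Call this number $m_H(v)$, or simply $m(v)$.

For two orientations $R,S$ and a step $e$, let $\delta=1$ if they differ on
exactly one of $\sigma,\tau$, and $\delta=0$ otherwise. Checking on generators
gives
\begin{equation}\label{eq:conj}
\theta_{S,e}(x)=b^\delta\,\theta_{R,e}(x)\,b^\delta .
\end{equation}
The maps $\theta$ preserve the parity of length. So if $H$ is a height function
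and $S=R^H$, then
\begin{equation}\label{eq:rec}
H(\tau)=\theta_{R,e}(H(\sigma))\,b^\delta .
\end{equation}

\begin{proposition}\label{Pheight}
\begin{enumerate}
\item[(a)] Let $H$ be a height function over $R$, and let $S=R^H$. A function
$J$ is a height function over $S$ if and only if the pointwise product $HJ$ is
a height function over $R$. In that case $S^J=R^{HJ}$.
\item[(b)] For $R\in\cR$, the map $H\mapsto R^H$ is a bijection from the rooted
height functions over $R$ to $\cR$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:conj} and \eqref{eq:rec},
$H(\tau)\,\theta_{S,e}(J(\sigma))=\theta_{R,e}(H(\sigma)J(\sigma))\,b^\delta$.
This gives (a).

For (b), let $S$ be any orientation with $S(\sigma^*)=1$. For a path $P$ from
$\sigma^*$, define $H(P)$ by starting with $1$ and applying \eqref{eq:rec} at
each step. The length changes parity exactly when $\delta=1$. Hence a rooted
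height function with $R^H=S$ exists if and only if $H(P)$ depends only on the
last cell of $P$, and it is then unique. Applying \eqref{eq:rec} along $-e$
undoes its application along $e$. So the condition says that $H(C)=1$ for all
closed paths $C$ at $\sigma^*$.

By \eqref{eq:conj} and induction on the length of $P$,
\[
\theta_{S,P}(x)=H(P)^{-1}\,\theta_{R,P}(x)\,H(P).
\]
The group $W_{\sigma^*}$ has trivial center. Therefore $H(C)=1$ if and only if
$\theta_{S,C}=\theta_{R,C}$, and the condition says that $S\in\cR$.
\end{proof}

Write $H_{R,S}$ for the rooted height function over $R$ that determines $S$.
Part (a) shows that $H_{R,S'}=H_{R,S}H_{S,S'}$. Let $U(H)$ be the set of nodes
$(\sigma,w)$ such that $w$ is a prefix of $H(\sigma)$.

\begin{proposition}\label{Psets}
The map $H\mapsto U(H)$ is an order isomorphism from the rooted height
functions over $R$ to the admissible sets of $R$, ordered by inclusion.
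\end{proposition}

\begin{proof}
Let $H$ range over all assignments of words with $H(\sigma^*)=1$. Then $U(H)$
ranges over the finite coherent sets that avoid $\sigma^*$ and are closed under
prefix arrows, and $\preceq$ corresponds to inclusion. If $H$ is a height
function, then $U(H)$ is closed under step arrows by Proposition~\ref{Pword}.

Conversely, suppose $U(H)$ is closed under step arrows, and take a step $e$.
Let $w$ be $H(\sigma)$ with any final $a$ removed, and let $w'$ be $H(\tau)$
with any final $b$ removed. With the convention $1^e=1$, closure says that
$w^e$ is a prefix of $w'$ and that $(w')^{-e}$ is a prefix of $w$. So $w$ and
$w'$ have equally many letters from $\rho$, and $w'=w^e$. Hence
$H(\tau)\gen b=w^e\gen b=\theta_{R,e}(H(\sigma))\gen b$.
\end{proof}

The next argument is a standard one for families of this kind; see~\cite{BaCo}.

\begin{proposition}\label{Pmedian}
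The admissible sets of $R$ form a meet-semilattice with distributive intervals,
whose Hasse diagram is a median graph. The distance between $U$ and $U'$ is the
number of accessibility classes in $U\bigtriangleup U'$.
\end{proposition}

\begin{proof}
The empty set is admissible. So is the intersection of two admissible sets, and
so is their union if both lie in a third. This proves the statements about the
order.

Every admissible set is a union of classes. If $U\subsetneq U'$ are admissible,
choose a class $A\subseteq U'\setminus U$ from which no other class in
$U'\setminus U$ can be reached. Then $U\cup A$ is admissible. So the covering
relations add one class at a time, and passing through $U\cap U'$ gives the
distance formula. It follows that $U''$ lies on a shortest path from $U$ to
$U'$ exactly when
\begin{equation}\label{eq:between}
U\cap U'\subseteq U''\subseteq U\cup U'.
\end{equation}

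Given three admissible sets, the only set lying between each two in this sense
is the set of nodes that belong to at least two of them. No arrow leaves this
set. It is coherent, because any two of its nodes lie together in one of the
three sets. So it is admissible, and it is the unique median.
\end{proof}

By Propositions~\ref{Pheight} and~\ref{Psets}, we may regard this Hasse diagram
as a graph on $\cR$.

\begin{proposition}\label{Pedges}
This graph does not depend on $R$. The neighbors of any $S\in\cR$ are the
orientations obtained from $S$ by pushing an admissible class.
\end{proposition}

\begin{proof}
Put $\Delta(S,S')=\sum_\sigma|H_{S,S'}(\sigma)|$, which does not involve $R$.
For reduced words $x,y$, the length $|x^{-1}y|$ counts the words that are
prefixes of exactly one of them. Since $H_{S,S'}=H_{R,S}^{-1}H_{R,S'}$, we get
\[
\Delta(S,S')=|U(H_{R,S})\bigtriangleup U(H_{R,S'})|.
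\]
So \eqref{eq:between} is equivalent to
$\Delta(S,S'')+\Delta(S'',S')=\Delta(S,S')$, and betweenness does not depend on
$R$. Neither does adjacency, since two distinct vertices are adjacent exactly
when no third vertex lies between them.

Now take $R=S$. The neighbors of the empty set are the admissible classes, and
the orientation that corresponds to such a class is the result of pushing it.
\end{proof}

For the converse we use a theorem of Barth\'elemy and Constantin~\cite{BaCo}.
For every finite median graph there are a finite poset $X$ and a set of pairs
of incomparable elements of $X$, called {\bf conflicts}, such that the graph is
the Hasse diagram of the conflict-free order ideals of $X$ under inclusion.

\begin{proposition}\label{Puniv}
For each $d\ge2$, every finite median graph is isomorphic to $\cR$ for some
normal complex with the simplicial signing.
\end{proposition}

\begin{proof}
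Let $d=2$ first. Take a root triangle $pqr$ and a triangle $pqx$ for each
$x\in X$. A {\bf constraint} is a pair $x,y$ that is a conflict (taken in one
order only) or satisfies $y<x$. For each constraint take a new vertex $u$ and
add the triangles
\[
upq,\quad uqr,\quad upx,\quad uxy,\quad uzy,
\]
where $z\in\{p,q\}$ is chosen below. Every triangle is joined to the root by a
path, and the link of every vertex is connected, so the complex is normal.

Orient the triangles $pqx$ arbitrarily. Orient $upq$ and $uqr$ so that they
disagree across $uq$. Orient $upx$ to agree with $pqx$, and $uzy$ to agree with
$pqy$. Orient $uxy$ to agree with $upx$ for a conflict, and to disagree with it
when $y<x$. Finally, choose $z$ so that $uzy$ agrees with $uxy$. This is
possible: if $pqy$ is oriented as $(p,q,y)$, the two choices give $(p,u,y)$ and
$(u,q,y)$, which induce opposite orientations on $uy$.

Let $H$ be a rooted height function. Then $m(p)=m(q)=m(r)=0$. If $H(upq)=u$,
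then $H(uqr)\in rur\gen r$ would contain $r$. So $m(u)=0$. The triangle $pqx$
shows that $m(x)\le1$. Thus the set $I=\{x\in X:m(x)=1\}$ determines $H$ on all
triangles except those of the form $uxy$. For any $I\subseteq X$, these values
satisfy the conditions for all steps that avoid such triangles.

Each $uxy$ has just two neighbors. With $i=m(x)$ and $j=m(y)$, they require
\[
H(uxy)\in x^i\gen y\cap y^j\gen x\quad\text{(conflict)},\qquad
H(uxy)\in (yxy)^i\gen y\cap y^j\gen x\quad(y<x).
\]
For $(i,j)=(0,0),(0,1),(1,0),(1,1)$, the first intersection is
$\{1\},\{y\},\{x\},\emptyset$ and the second is
$\{1\},\{y\},\emptyset,\{yx\}$. So $H\mapsto I$ is an order isomorphism onto
the conflict-free ideals.

For $d>2$, add the same $d-2$ new vertices to every cell. They lie in the root,
so they occur in no word. The steps and their agreements are as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
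The first part follows from Propositions~\ref{Pheight}--\ref{Pedges}, and the
converse is Proposition~\ref{Puniv}.
\end{proof}

\begin{example}[Propp's theorem]\label{Egraph}
Take a connected graph with root vertex $v^*$, attach a pendant edge $\sigma^*$
at $v^*$, and use the simplicial signing. Fix $R$. Give the node $(\sigma,w)$
the name $(x,\pm j)$, where $x$ is the last letter of $w$, $j$ is the number of
times it occurs, and the sign is minus when $w$ begins with the head of
$\sigma$. By \eqref{eq:word}, step arrows preserve names, and they join any two
nodes with the same name. An edge directed from $u$ to $v$ contributes the
prefix arrows generated by
\[
(u,-j)\to(v,-j)\to(u,-j+1),\qquad (v,j)\to(u,j)\to(v,j-1)\qquad(j\ge1),
\]
where arrows to index $0$ are omitted.

So the classes are the sets $A\times\{\pm j\}$, with $A$ a strong component of
$R$. The admissible ones have $A\cap\sigma^*=\emptyset$, and are
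$A\times\{-1\}$ when no edge leaves $A$ and $A\times\{1\}$ when no edge enters
$A$. Our pushes are therefore Propp's pushing-down moves and their inverses.

The admissible sets correspond to the integer functions $h$ on the vertices
that vanish on $\sigma^*$ and satisfy $h(u)-h(v)\in\{0,1\}$ on each edge from
$u$ to $v$. Here $h(x)$ is the extreme index that occurs with $x$, and an edge
is reversed when $h(u)\ne h(v)$. Such an $h$ exists for $S$ exactly when $R$
and $S$ have equally many forward edges on every cycle, so $\cR$ is Propp's
set. These functions are closed under pointwise minimum and maximum. If we take
the orientation with the least $h$ as the base point, the semilattice has a
greatest element, and so it is a distributive lattice.
\end{example}

\begin{example}
Ordinary connectivity cannot replace normality. Take the hypergraph with cells
$pqr$, $pqx$, $pqy$, $pqz$, $xyz$ and root $pqr$. Let every cell point toward
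all its vertices, except that $xyz$ points away from $z$. Pushing sinks and
sources in the order $x,z,y,x,z,y$ visits six orientations and returns to the
start. In each of them just two of $x,y,z$ are sinks or sources. So this
component is a 6-cycle, which is not median.
\end{example}

\section{Pushing single vertices.}

Our next goal is the following statement.

\medskip\noindent
{\bf Theorem~\ref{thm2}} (in brief). {\em The components of $\cR$ under vertex
pushes are convex. The largest possible diameter of $\cR$ is $t_1+\dots+t_n$.
For the simplicial signing the diameter is at most $\min(n^2,f(f-1)/2)$.}
\medskip

Let $\omega$ be any word in the vertices, with root vertices allowed. Let
$H_\omega(\sigma)\in W_\sigma$ be the product of those letters of $\omega$ that
lie in $\sigma$. If no cancellation occurs in any of these products, say that
$\omega$ {\bf spells} $H_\omega$. Call $\omega$ {\bf legal} if its letters can
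be pushed in turn, starting from $R$.

\begin{proposition}\label{Pspell}
\begin{enumerate}
\item[(a)] If $\omega$ is legal, then $H_\omega$ is a height function over $R$,
the pushes lead to $R^{H_\omega}$, and some subword of $\omega$ spells
$H_\omega$.
\item[(b)] A word that spells a height function over $R$ is legal.
\item[(c)] If $H'\preceq H''\preceq H$ are height functions and $\omega$ spells
$H$, then some rearrangement of $\omega$ spells $H$ and has prefixes that spell
$H'$ and $H''$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a single letter $v$, the function $H_v$ satisfies the condition for a step
$e$ unless $v\in\rho$ and $e$ disagrees at $v$. So $H_v$ is a height function
exactly when $v$ is pushable. The first two claims of (a) now follow from
Proposition~\ref{Pheight}(a).

For the third claim use induction. Let $\omega v$ be legal, and let $\omega'$
spell $H_\omega$. For each $\sigma\ni v$, multiplying $H_\omega(\sigma)$ by $v$
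either appends a $v$ or cancels a final $v$. The same alternative holds for all
these cells, because $m(v)$ is well defined before and after. Accordingly,
append $v$ to $\omega'$ or delete its last $v$.

For (b), let $\omega$ spell $H$ and begin with $v$. Then $H(\sigma)$ begins
with $v$ for all $\sigma\ni v$. If a step disagreed at $v$, then by
\eqref{eq:word} the word $H(\tau)$ would begin with $b$. So $v$ is pushable.
The rest of $\omega$ spells $H_v^{-1}H$, which is a height function over the
new orientation, and we finish by induction.

For (c), list first the initial $m_{H'}(v)$ occurrences of each letter $v$,
then its next $m_{H''}(v)-m_{H'}(v)$ occurrences, and then the rest. Keep the
order of $\omega$ within each of the three groups. In each $H(\sigma)$ the
groups already appear in this order, so the new word spells $H$.
\end{proof}

It is easy to test whether a given height function can be spelled. Each word
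$H(\sigma)$ orders some of the pairs $(v,i)$ with $1\le i\le m(v)$, where
$(v,i)$ stands for the $i$th occurrence of $v$. A spelling word is a common
linear extension of these orders, and is found by topological sorting.

\begin{proof}[Proof of Theorem~\ref{thm2}]
(a) Let $S$ and $S'$ be reachable from $R$, and take $S$ as the base point. By
Proposition~\ref{Pspell}(a), some word spells $H=H_{S,S'}$. If $S''$ lies
between $S$ and $S'$, then $H_{S,S''}\preceq H$ by \eqref{eq:between}. So $S''$
is reachable, by Proposition~\ref{Pspell}(b,c). If $S$ and $S'$ are adjacent
and the word begins with $v$, then $H_v\preceq H$ forces $H=H_v$.

We turn to the upper bounds. Let $H$ be a rooted height function. The sum
$\sum_v m(v)$ increases along every covering relation, so the distance from $R$
to $R^H$ is at most $\sum_v m_H(v)$. Equality holds when a word spells $H$,
since its prefixes then give a saturated chain.

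List the cells as $\sigma_0=\sigma^*,\sigma_1,\dots,\sigma_{f-1}$, each reached
by a step from an earlier one. Each cell after the root brings at most one new
vertex. Call these vertices $v_1,\dots,v_n$ in order of appearance. In the word
on the cell that brings $v_k$, any two occurrences of $v_k$ are separated by
another letter. So $m(v_k)$ is at most $1$ plus the sum of $m$ over $d$
distinct vertices that are earlier or lie in the root. Since $(t_k)$ is
non-decreasing, induction gives $m(v_k)\le t_k$. This proves the bound in (b).

For the simplicial signing, \eqref{eq:word} has $j_k=i_k$ for $0<k<r$. So a
step adds letters only at the two ends of a word, and
\[
m(b)\le m(a)+2,\qquad |H(\tau)|\le|H(\sigma)|+2 .
\]
Since $m(v_1)\le1$, we get $m(v_k)\le2k-1$, and these numbers sum to $n^2$. A
cell adjacent to the root carries a word of length at most $1$, so
$|H(\sigma_i)|\le2i-1$ for $i\ge1$. A vertex brought by $\sigma_i$ therefore
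has $m\le i$, which gives the bound $f(f-1)/2$.

For equality in (b), take the cells $\sigma_k=\{v_{k-d},\dots,v_k\}$ for
$0\le k\le n$, with root $\sigma_0$. Steps join only consecutive cells. Let
$\sigma_k$ point toward $v_k$ and away from its other vertices. The step $e_k$
from $\sigma_{k-1}$ to $\sigma_k$ then disagrees at $v_{k-1}$ only. Define a
rooted height function by
\[
H(\sigma_0)=1,\qquad H(\sigma_1)=v_1,\qquad
H(\sigma_k)=\theta_{R,e_k}(H(\sigma_{k-1}))\quad(k\ge2).
\]
We claim that for $k\ge1$ the word $H(\sigma_k)$ has odd length and has $v_k$
in every odd position. Put $v=v_{k-1}$ and $b=v_k$. By induction
$H(\sigma_{k-1})=vx_1vx_2\cdots v$, and this maps to
$bvb\,\theta(x_1)\,bvb\,\theta(x_2)\cdots bvb$. Each $\theta(x_i)$ is $x_i$ or
$b$, and $bbb=b$, so the claim follows. Hence $m(v_k)=t_k$.

A word that spells $H$ is built by inserting the occurrences of
$v_1,v_2,\dots$ in turn. At stage $k$ the other letters of $H(\sigma_k)$ are
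already in the right order by Proposition~\ref{Pword}, and $v_k$ lies in no
earlier cell. So the distance from $R$ to $R^H$ is $t_1+\dots+t_n$.

For equality in (c), take $\sigma_k=Q\cup\{v_{k-1},v_k\}$ for $0\le k<f$, where
$|Q|=d-1$, and orient the cells so that every step disagrees. The same
construction gives $m(v_k)=k$.
\end{proof}

For an acyclic graph, vertex pushes are the only moves. This also extends. For
each step $e$ and each $v\in\rho$, draw an arc from $(\sigma,v)$ to $(\tau,v)$
if $e$ agrees at $v$, and to $(\tau,b)$ if it does not. Call $R$ {\bf acyclic}
if no arc of the second kind lies on a directed cycle. For graphs this is the
usual notion.

\begin{proposition}
If $R$ is acyclic, then every admissible class of $R$ comes from a pushable
vertex. So if all members of $\cR$ are acyclic, vertex pushes connect $\cR$.
\end{proposition}

\begin{proof}
An admissible class $A$ contains a one-letter node, and no arc leaves $A$,
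since each arc is a path of arrows. So $A$ contains a strong component of the
finite digraph of arcs that no arc leaves. Every arc starting in this component
lies on a cycle, and so is of the first kind. By normality, the component is
$\{(\sigma,v):v\in\sigma\}$ for a pushable vertex $v$. This is an accessibility
class, so it equals $A$.
\end{proof}

\begin{example}[Matchings on surfaces]\label{Ematch}
Let $G$ be cellularly embedded in a connected closed surface. Let $F$ be a
proper subset of the faces, each bounded by a simple cycle of even length. In
the dual graph, merge the faces outside $F$ into one vertex, delete loops, and
attach a root edge at the merged vertex. Choose signs that alternate around
each face in $F$. Encode a set $M$ of edges by giving its members the value
$1$ and the other edges the value $-1$.

A face in $F$ is pushable exactly when its boundary alternates with respect to
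$M$, and pushing it exchanges the two halves of its boundary. By
Theorem~\ref{thm2}(a), every component under these face twists is median. For
perfect matchings this was recently proved by Wang and Kang~\cite{WK}.
\end{example}

\section{Colorings.}

It remains to prove the following statement.

\medskip\noindent
{\bf Theorem~\ref{thm3}} (in brief). {\em For fixed $d$, shortest recoloring
sequences can be found in polynomial time.}
\medskip

Use the simplicial signing. In a coloring $\alpha$, each cell misses exactly
one color. List the colors of the vertices of $\sigma$ in order, followed by
the missing color, and let $R_\alpha(\sigma)$ be the sign of this permutation.

\begin{proposition}
A step agrees in $R_\alpha$ if and only if $\alpha(a)=\alpha(b)$. A vertex can
be recolored if and only if it is pushable. Its new color is then unique, and
recoloring it pushes it.
\end{proposition}

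\begin{proof}
The product $R_\alpha(\sigma)s(\sigma,\rho,v)$ is the sign of the list formed
by $\alpha(a)$, the colors of $\rho$ in order, and the color missing from
$\sigma$. The list for $\tau$ is the same if $\alpha(a)=\alpha(b)$. Otherwise
its first and last entries are exchanged. So a step agrees exactly when
$\alpha(a)=\alpha(b)$, that is, when its two cells miss the same color.

A vertex can be recolored exactly when all cells containing it miss the same
color. By normality, this says that it is pushable. Recoloring it transposes
two entries in the list of each of these cells.
\end{proof}

Let $\alpha,\beta$ be the given colorings, and put $R=R_\alpha$ and
$S=R_\beta$. The recoloring sequences from $\alpha$ are now the legal words.
The group $W_\sigma$ acts on the right on the colorings of $\sigma$: the
generator $v$ gives $v$ the missing color. A legal word $\omega$ turns
$\alpha|_\sigma$ into $\alpha|_\sigma\cdot H_\omega(\sigma)$.

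Given $g\in W_{\sigma^*}$, equation \eqref{eq:rec} allows at most one height
function $H$ with $H(\sigma^*)=g$ and $R^H=S$. Its words have length at most
$|g|+2f$. So in time polynomial in $f$ and $|g|$ we can {\bf test} $g$: we
decide whether $H$ exists, takes $\alpha$ to $\beta$, and can be spelled. If
so, we obtain a recoloring sequence of length $\sum_v m_H(v)$. It remains to
produce a short list of words $g$ to test.

Suppose $\omega$ is a shortest recoloring sequence from $\alpha$ to $\beta$,
and put $H=H_\omega$ and $g=H(\sigma^*)$. By Proposition~\ref{Pspell}(a,b),
$\omega$ spells $H$. A shortest sequence repeats no coloring, so
Proposition~\ref{Pspell}(c) gives:
\begin{equation}\label{eq:star}
\text{height functions $H'\prec H''\preceq H$ take $\alpha$ to different
colorings.}
\end{equation}

Regard $W_\sigma$ as a tree, with an edge labeled $v$ joining $x$ to $xv$, and
write $[x,y]$ for the path from $x$ to $y$. For a step $e$, let $\pi_e$ rename
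$a$ as $b$. Put $\phi_e(x)=b^\epsilon\pi_e(x)$, where $\epsilon=0$ if $e$
agrees in $R$ and $\epsilon=1$ otherwise. This is an isomorphism of trees, and
$\phi_e(x)\gen b=\theta_{R,e}(x)\gen b$. Moreover,
\begin{equation}\label{eq:color}
\text{$\alpha|_\tau\cdot\phi_e(x)$ is the coloring $\alpha|_\sigma\cdot x$ with
$a$ renamed as $b$.}
\end{equation}
It suffices to check this for $x=1$, where it holds because $\alpha(a)$ is
either $\alpha(b)$ or the color missing from $\tau$. Define $\phi'_e$ in the
same way from $S$. Then \eqref{eq:rec} gives
$\phi_e(H(\sigma)x)=H(\tau)\phi'_e(x)$.

Choose a spanning tree of steps, and use the maps $\phi_e$ along it to identify
every $W_\sigma$ with $T=W_{\sigma^*}$. The identity of $W_\sigma$ becomes a
point $x_\sigma\in T$, and each $\phi_e$ becomes an automorphism $\gamma_e$ of
$T$ that permutes the labels. Define $y_\sigma$ and $\gamma'_e$ likewise from
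the maps $\phi'_e$. These data can be computed from $\alpha$ and $\beta$, and
they have the following properties.

\begin{enumerate}
\item[(i)] The sets $X=\{x_\sigma\}$ and $Y=\{y_\sigma\}$ are subtrees lying
within distance $f$ of $1$. Each $\gamma_e$ and $\gamma'_e$ moves $1$ by at
most $2f$. Both facts hold because $|\phi_e(1)|,|\phi'_e(1)|\le1$.
\item[(ii)] The word $H(\sigma)$ becomes the point $gy_\sigma$, and
$\gamma_e(gx)=g\gamma'_e(x)$. So $\gamma_e$ also moves $g$ by at most $2f$.
\item[(iii)] A map $h$ from the cells to $T$ represents a height function
exactly when, for each step $e$, the points $h(\tau)$ and $\gamma_e(h(\sigma))$
are equal or are joined by an edge with a certain label, depending only on
$e$. The relation $h\preceq h'$ means that $h(\sigma)\in[x_\sigma,h'(\sigma)]$
for all $\sigma$. By \eqref{eq:color}, the coloring to which $h$ takes $\alpha$
is determined by the colorings $\alpha|_{\sigma^*}\cdot h(\sigma)$.
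\item[(iv)] Let $\Gamma$ be the group generated by the $\gamma_e$. No
non-identity element of $\Gamma$ fixes a point or reverses an edge. Indeed, by
\eqref{eq:color}, $\Gamma$ preserves the color missing from
$\alpha|_{\sigma^*}\cdot x$, and a point and its $d+1$ neighbors all have
different missing colors.
\end{enumerate}

We also use a standard fact~\cite[I.6.4]{Ser}. An automorphism of a tree that
fixes no point and reverses no edge translates a unique line, its {\bf axis},
by some $\ell\ge1$. It moves each point at distance $r$ from the axis by
$\ell+2r$.

\begin{proposition}\label{Ptrivial}
If every $\gamma_e$ is the identity, then $g=x_\sigma u\,y_\tau^{-1}$ for some
cells $\sigma,\tau$ and some word $u$ with $|u|<(d+2)!$.
\end{proposition}

\begin{proof}
Choose $\sigma,\tau$ so that $x_\sigma$ and $gy_\tau=x_\sigma u$ are as close
as possible. If $u\ne1$, the path between them is the bridge between the
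disjoint subtrees $X$ and $gY$, so every path from $X$ to $gY$ contains it. By
(ii) and (iii), its $|u|+1$ points, viewed as constant maps, form a chain of
height functions below $H$. By \eqref{eq:star} they give distinct colorings of
$\sigma^*$, and there are only $(d+2)!$ of these.
\end{proof}

\begin{proposition}\label{Paxis}
Put $B=2f((d+1)!+2)$ and $M=B+2f$. If $\gamma_e$ is not the identity, then
$g=xy^{-1}$, where $x$ is a prefix of $\gamma_e^{M}(1)$ or of
$\gamma_e^{-M}(1)$, and $y$ is a prefix of $\gamma'_e(1)$.
\end{proposition}

\begin{proof}
Write $\gamma=\gamma_e$, and let $L$ be its axis. We first show that
$|g|\le B$. Suppose instead that $|g|>B$, and note that $B\ge8f$.

By (i) and (ii), each non-identity generator of $\Gamma$ translates by at most
$2f$, and its axis passes within distance $f$ of both $1$ and $g$. So all these
axes contain the segment $J$ obtained from $[1,g]$ by removing $f$ edges at
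each end. Its length exceeds $4f$. Take two such generators, and invert them if
necessary so that both move along $J$ toward $g$. Their two products send the
first point of $J$ to the same point, so by (iv) they commute. Hence $\Gamma$
is abelian. It therefore preserves $L$ and commutes with the nearest-point
projection $\pr:T\to L$.

The map $\sigma\mapsto x_\sigma$ represents the trivial height function, and
$\pr$ either fixes or collapses each edge. So by (iii),
$h(\sigma)=\pr(x_\sigma)$ represents a height function. Let
$z=\gamma^{\pm(d+1)!}$, with the sign chosen so that $z$ moves $\pr(1)$ toward
$\pr(g)$. Then $z$ preserves the labels, and so by \eqref{eq:color} it
preserves the colorings $\alpha|_{\sigma^*}\cdot x$. It also commutes with
$\Gamma$. Thus $z\circ h$ is a height function that takes $\alpha$ to the same
coloring as $h$ does.

Use a coordinate on $L$ in which $\pr(1)=0$ and $\pr(g)\ge|g|-2f$. For every
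$\sigma$,
\[
h(\sigma)<z(h(\sigma))\le f+2f(d+1)!=B-3f<\pr(gy_\sigma).
\]
So $h(\sigma)$ and $z(h(\sigma))$ lie in this order on $[x_\sigma,gy_\sigma]$.
This contradicts \eqref{eq:star}, and proves that $|g|\le B$.

By (ii), the axis of $\gamma'_e$ is $g^{-1}L$. The path $[1,\gamma'_e(1)]$
meets this axis at some point $y$, and $|y|\le2f$. Then $x=gy$ lies on $L$, and
$|x|\le M$. Every such point lies on $[1,\gamma^M(1)]$ or on
$[1,\gamma^{-M}(1)]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Compute the maps $\gamma_e$. If all are the identity, test the words listed in
Proposition~\ref{Ptrivial}. Otherwise choose $e$ with $\gamma_e$ not the
identity, and test the words listed in Proposition~\ref{Paxis}. For fixed $d$
there are $O(f^3)$ words, each of length $O(f^2)$. Every successful test gives
a recoloring sequence from $\alpha$ to $\beta$. If any such sequence exists,
some test gives a shortest one.
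\end{proof}

\section{Related work}

Height functions with values in non-abelian groups go back to Conway and
Lagarias~\cite{CL} and Thurston~\cite{Thu} in 1990. Kenyon and Kenyon~\cite{KK}
used free products of cyclic groups to study tilings by bars, and
R\'emila~\cite{Rem} showed that the tilings on shortest flip sequences between
two such tilings form a distributive lattice. The idea of using reduced words
as heights comes from this line of work.

Propp's paper~\cite{Pro} was circulated in 1993. The plan of Section 2 follows
his: define the structure through heights, and identify the moves afterward.

Felsner and Knauer~\cite{FK1,FK2} extended Propp's lattice to edge values with
arbitrary capacities, and classified the polyhedra that are closed under
coordinatewise minimum and maximum. In that theory each constraint involves at
most two numerical heights. Theorem~\ref{thm1} goes in a different direction:
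each cell is affected by $d+1$ vertices, and for $d\ge2$ the result need not be
a lattice.

For $d=1$, Theorem~\ref{thm3} is due to Cereceda, van den Heuvel and
Johnson~\cite{CHJ} and, for shortest sequences, to Johnson et al.~\cite{JKK}.
Wrochna~\cite{Wro} extended these results to homomorphisms into graphs without
4-cycles. Section 4 borrows his strategy of following one trajectory and
restricting it by a conjugacy condition. His theorem does not cover four or
more colors, since $K_4$ contains a 4-cycle.

For $d=2$ the signs $R_\alpha$ are those of Heawood~\cite{Hea}. Ito et
al.~\cite{Ito} used them to characterize the colorings of a triangulated sphere
that can be recolored to use only $d+1$ colors. Their algorithm requires one of
the two given colorings to be of this kind.

In 2026, Wang and Kang~\cite{WK} proved the conjecture of Tratnik and
Ye~\cite{TY} that the twist components of perfect matchings on a surface are
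median, by showing that an associated cube complex is simply connected. They
also allow non-cellular embeddings. This is the closest earlier result with a
median conclusion. By Example~\ref{Ematch}, its cellular case is an instance of
Theorem~\ref{thm2}(a) with $d=1$. Even for $d=1$, Theorem~\ref{thm1} adds that
all components with the same circulation fit together into one median graph.

We leave two points unsettled. For the simplicial signing with $d\ge2$,
Theorem~\ref{thm2} places the largest diameter for $n$ non-root vertices
between $n(n+1)/2$ and $n^2$, and we do not know its exact value. Also, the
running time in Theorem~\ref{thm3} is shown to be polynomial only for fixed
$d$.

\end{document}
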